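\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}

\title{Pencils of cubics, ABC Massey products, and Calabi-Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent On a fibre product of two surfaces over $\CP^1$, we evaluate an ABC
Massey product using Fubini's theorem and the Lelong-Poincar\'e formula.
Applied to two pencils of Fermat cubics, this gives a short proof of the theorem
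of Mart\'in-Merch\'an and Stelzig that simply connected Calabi-Yau 3-folds need
not be strongly formal, including their formula in terms of the modular
$\lambda$-function.
\end{abstract}

\maketitle

\section{Introduction}

Ordinary Massey products detect nothing on a compact K\"ahler manifold
\cite{DGMS}. Replacing $d$ by $i\del\delbar$ in their definition leads to the
ABC Massey products of \cite{AT}, which obstruct the bigraded version of
formality known as strong formality \cite{MS}. Placini, Stelzig and Zoller
\cite{PSZ} found projective manifolds on which these products are nonzero.
Mart\'in-Merch\'an and Stelzig \cite{MMS} then found Calabi-Yau examples.

The purpose of this note is to give a short proof of their main theorem. Let
$\lambda\colon\HH\to\C-\{0,1\}$ be the modular $\lambda$-function on the upper
half-plane. As in \cite[\S3.6]{MMS}, the symbol $\lambda(\tau^{-1})$ stands for
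$1-\lambda(\tau)=\lambda(-1/\tau)$.

\begin{thmintro}[{\cite[Theorem 1]{MMS}}]\label{thm:main}
One can find a holomorphic family $\{X_\tau\}_{\tau\in\HH}$ of smooth projective
$3$-folds, all simply connected and with trivial canonical bundle, and divisors
$D_1,\dots,D_4$ on every $X_\tau$ satisfying
\[
\int_{D_1}\langle D_2,D_3,D_4\rangle_{ABC}=\frac4\pi\log|\lambda(\tau^{-1})|.
\]
Hence, for $\tau$ in a dense open subset of $\HH$, this Massey product is nonzero
and $X_\tau$ fails to be strongly formal.
\end{thmintro}

We take for $X_\tau$ the subvariety of $\CP^1\times\CP^2\times\CP^2$ given by
\begin{equation}\label{eq:X}
\begin{aligned}
t\,z_0^3+z_1^3+(t+1)\,z_2^3&=0,\\
(t-\mu)\,w_0^3+(t-\mu^{-1})\,w_1^3+(t-1)\,w_2^3&=0,
\end{aligned}
\qquad\text{where }\mu^2=1-\lambda(\tau)
\end{equation}
and $t$ is the affine coordinate on $\CP^1$. This is one of Schoen's fibre
products of two rational elliptic surfaces \cite{Sch}. The Massey product is
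computed by the following formula.

\begin{thmintro}\label{thm:fp}
Let $S,S'$ be smooth connected projective surfaces, and let
$f\colon S\to\CP^1$, $f'\colon S'\to\CP^1$ be non-constant holomorphic maps. Let
$p,q\in\C-\{0\}$ be distinct, and assume that
\begin{enumerate}
\item $f$ and $f'$ have no common critical value, and $0,\infty$ are regular
values of $f'$;
\item $L_0,L_\infty\subset S$ and $M_p,M_q\subset S'$ are smooth curves of
self-intersection $-2$, each contained in the fibre named by its index.
\end{enumerate}
Let $D_1,D_2,D_3,D_4$ be the pullbacks to $X=S\times_{\CP^1}S'$ of
\[
L_0-L_\infty,\qquad L_0+L_\infty,\qquad M_p+M_q,\qquad M_p-M_q.
\]
Then the left hand side below is well defined, and
\[
\int_{D_1}\langle D_2,D_3,D_4\rangle_{ABC}=\frac4\pi\log\left|\frac pq\right|.
\]
\end{thmintro}

The proof in \cite{MMS} resolves a torus orbifold and converts the Massey product
into a holomorphic linking number of curves in a $3$-fold. That number is then
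transported to an elliptic curve by functoriality properties, which are
established with wave front sets. Our simplification is to solve the
$\del\delbar$-equation on the surface $S'$ instead of on $X$. Since the
components of $D_1$ are products of curves, Fubini's theorem moves the whole
computation to $S'$, where the potential one needs is the function $\log|f'|$.
Linking numbers, Green currents in codimension two, products and pullbacks of
currents, and the orbifold resolution all drop out. In particular, we neither
use nor reprove the general linking number formula \cite[Theorem 2]{MMS}.

\medskip
\noindent\textbf{Related work:} The pattern of signs in $D_1,\dots,D_4$ is taken
from \cite[\S2.3]{MMS}, and our two integrations by parts are elementary
counterparts of those made there. The use of Chern forms with small support, the
pairing with a fourth divisor, and the appearance of a cross ratio (here $p/q$)
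go back to \cite{PSZ}. That Schoen's $3$-folds are simply connected and
Calabi-Yau is well known; we include the standard arguments in our case. Donagi
and Wendland \cite[\S3.3]{DW} identified a $(\Z/2\Z)^2$-orbifold of the kind used
in \cite{MMS} with a Schoen $3$-fold. By their observation,
Theorem~\ref{thm:fp} also covers the original examples, see
Remark~\ref{rem:orbifold}. For the hyperk\"ahler case we refer to \cite{Con}.

\section{Fibre products and ABC Massey products}

\subsection{Preliminaries}
Let $Y$ be a compact K\"ahler manifold of dimension $n$. All forms are smooth,
and we omit the wedge sign.

\subsubsection{Massey products}
The $\del\delbar$-lemma says that a $d$-exact form of pure type on $Y$ is
$\del\delbar$-exact. It identifies Bott-Chern and Aeppli cohomology with de Rham
cohomology \cite{DGMS}, and we write $H(Y)$ for all three. Thus every
$\del\delbar$-closed form has a class in $H(Y)$, namely its Aeppli class.

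\begin{definition}[\cite{AT}, normalized as in \cite{PSZ,MMS}]
Let $\alpha,\beta,\gamma$ be closed forms of pure type with
$\alpha\beta=i\del\delbar x$ and $\beta\gamma=i\del\delbar y$. Their ABC Massey
product is
\[
\langle\alpha,\beta,\gamma\rangle_{ABC}:=[\alpha y-x\gamma]\in
H(Y)\big/\big([\alpha]H(Y)+H(Y)[\gamma]\big).
\]
\end{definition}

It depends only on the classes of $\alpha,\beta,\gamma$, so we may use divisors
as inputs. If $Y$ is strongly formal, all these products are zero \cite{MS}.

Suppose that $n=3$ and that $D_1,\dots,D_4$ are divisors with
\begin{equation}\label{eq:cyclic}
[D_2][D_3]=[D_3][D_4]=0,\qquad [D_1][D_2]=[D_1][D_4]=0.
\end{equation}
By the first pair of equations, $\langle D_2,D_3,D_4\rangle_{ABC}$ is defined.
By the second, all its representatives have the same integral over $D_1$. If this
integral is nonzero, then so is the Massey product.

\subsubsection{The Lelong-Poincar\'e formula}
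Let $s$ be a meromorphic section, with divisor $Z$, of a hermitian holomorphic
line bundle on $Y$. The first Chern form $\omega$ of the metric is a closed
$(1,1)$-form representing $[Z]$; we call it a Chern form for $Z$. The
Lelong-Poincar\'e formula \cite[Ch.~V, \S13]{Dem} states that for every
$(n-1,n-1)$-form $\eta$,
\begin{equation}\label{eq:LP}
\int_Z\eta=\int_Y\omega\,\eta+\frac1\pi\int_Y\log\|s\|\;i\del\delbar\eta .
\end{equation}
For a meromorphic function $s$ one may take $\|s\|=|s|$ and $\omega=0$. For any
divisor $Z$, a partition of unity gives a metric on $\cO(Z)$ with $\|s\|=1$ away
from a small neighborhood of the support of $Z$. So $Z$ has Chern forms supported
arbitrarily close to it.

\subsection{The Massey product on a fibre product}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
At each point of $X\subset S\times S'$ at least one of $f,f'$ is a submersion, so
$X$ is a smooth projective $3$-fold. Forms on $S$ and $S'$ keep their names when
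pulled back to $X$.

Choose disjoint open sets $U\supset\{0,\infty\}$ and $V\supset\{p,q\}$ in $\CP^1$.
On $S$, take Chern forms $\omega_1,\omega_2$ for $L_0-L_\infty$, $L_0+L_\infty$
supported over $U$. On $S'$, take Chern forms $\omega_3,\omega_4$ for $M_p+M_q$,
$M_p-M_q$ supported over $V$. On $X$, the form $\omega_j$ represents $[D_j]$, and
$\omega_2\omega_3=\omega_1\omega_4=0$ because $U\cap V=\emptyset$. Curves in
different fibres are disjoint, so
\begin{equation}\label{eq:deg}
\int_{L_0}\omega_2=\int_{L_\infty}\omega_2=\int_{M_p}\omega_3=\int_{M_q}\omega_3=-2 .
\end{equation}
Hence the top degree forms $\omega_1\omega_2$ on $S$ and $\omega_3\omega_4$ on
$S'$ have integral zero, so they are exact. This proves \eqref{eq:cyclic}. By the
$\del\delbar$-lemma, there is a $(1,1)$-form $y$ \emph{on $S'$} with
$i\del\delbar y=\omega_3\omega_4$. Taking $x=0$, we see that $\omega_2y$
represents $\langle D_2,D_3,D_4\rangle_{ABC}$.

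Let $F_0,F_\infty$ be the fibres of $f'$ over $0,\infty$. Since these are regular
values,
\[
\operatorname{div}(f')=F_0-F_\infty,\qquad D_1=L_0\times F_0-L_\infty\times F_\infty .
\]
The function $\log|f'|$ is pluriharmonic near the support of the closed form
$\omega_3$. Therefore $\log|f'|\,\omega_3$, extended by zero, is a smooth
$\del\delbar$-closed form on $S'$. Now we compute:
\begin{align*}
\int_{D_1}\omega_2\,y
&=-2\int_{F_0-F_\infty}y
&&\text{by Fubini and \eqref{eq:deg}}\\
&=-\frac2\pi\int_{S'}\log|f'|\,\omega_3\,\omega_4
&&\text{by \eqref{eq:LP} for $s=f'$, $\eta=y$}\\
&=-\frac2\pi\int_{M_p-M_q}\log|f'|\,\omega_3
&&\text{by \eqref{eq:LP} for $Z=M_p-M_q$, $\eta=\log|f'|\,\omega_3$}\\
&=\frac4\pi\big(\log|p|-\log|q|\big)
&&\text{by \eqref{eq:deg}, as $f'|_{M_p}=p$ and $f'|_{M_q}=q$.}\qedhere
\end{align*}
\end{proof}

\section{Construction of the family}

\subsection{The surfaces}
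Let $a=(a_0,a_1,a_2)$ be a triple of distinct points of $\CP^1$. Let $\ell_j$ be
the section of $\cO_{\CP^1}(1)$ with a simple zero at $a_j$ which, in the affine
coordinate, reads $t-a_j$ (or $1$ if $a_j=\infty$). Set
\[
P_a=\ell_0(t)z_0^3+\ell_1(t)z_1^3+\ell_2(t)z_2^3,\qquad
S_a=\{P_a=0\}\subset\CP^1\times\CP^2,
\]
and let $f_a\colon S_a\to\CP^1$ be the projection.

\begin{lem}\label{lem:S}\,
\begin{enumerate}
\item The differential of $P_a$ vanishes nowhere on $S_a$, and the critical values
of $f_a$ are $a_0,a_1,a_2$.
\item The fibre over $a_j$ consists of three concurrent lines, each of
self-intersection $-2$.
\item The surface $S_a$ is simply connected, and $f_a$ has a holomorphic section.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The three derivatives $\del P_a/\del z_k=3\ell_k(t)z_k^2$ vanish together
exactly when, for some $j$, one has $t=a_j$ and $z$ is the $j$-th coordinate
point. There, the derivative of $P_a$ along $\CP^1$ is nonzero.

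(2) The fibre over $a_j$ has an equation $bz_k^3+cz_l^3=0$ with $bc\neq0$ and
$k\neq l$. So it is a sum $L+L'+L''$ of three distinct concurrent lines. As $L$
misses the other fibres, $0=L\cdot(L+L'+L'')=L^2+2$.

(3) The plane cubics over $a_0$ and $a_1$ generate the pencil and have no common
point with $z_2=0$. In the chart $z_2=1$ they are three horizontal and three
vertical lines, which meet transversally in nine points. Thus $S_a$ is the
blow-up of $\CP^2$ in nine points, and it is simply connected. Each of the nine
points $z$ gives a section $t\mapsto(t,z)$.
\end{proof}

\subsection{The 3-folds}
The function $\lambda$ is holomorphic, non-constant and omits $0$ and $1$
\cite[Ch.~7, \S3]{Ahl}. Since $\HH$ is simply connected, $1-\lambda$ has a
holomorphic square root $\mu\colon\HH\to\C-\{0,1,-1\}$. For every $\tau$, the six
entries of
\[
a=(0,\infty,-1),\qquad a'=(\mu,\mu^{-1},1)
\]
are therefore distinct. Put $(S,f)=(S_a,f_a)$ and $(S',f')=(S_{a'},f_{a'})$. Then
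$X=X_\tau:=S\times_{\CP^1}S'$ is the variety \eqref{eq:X}.

At a point of $X$, both equations have nonzero differential by
Lemma~\ref{lem:S}(1). Moreover, at least one of them has nonzero derivative along
its own factor $\CP^2$, on which the other does not depend. So the two
differentials are independent. As the equations depend holomorphically on $\tau$,
the $X_\tau$ form a holomorphic family of smooth projective $3$-folds. The
multidegrees $(1,3,0)$ and $(1,0,3)$ add up to the anticanonical multidegree
$(2,3,3)$ of $\CP^1\times\CP^2\times\CP^2$, so $K_X\cong\cO_X$ by adjunction.

\subsection{Fundamental group}
The fibres of the projection $\rho\colon X\to S$ are plane cubics, so they are
connected, and so is $X$. A section of $f'$ induces a section $\sigma$ of $\rho$.
Over the connected, dense open set $S^\circ=S-f^{-1}\{\mu,\mu^{-1},1\}$, the map
$\rho$ is a proper submersion, and hence a fibre bundle $X^\circ\to S^\circ$.

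Fix $s_0\in S$ with $f(s_0)=1$. By Lemma~\ref{lem:S}(2), the fibre
$\rho^{-1}(s_0)$ is a wedge of three $2$-spheres. Like any compact analytic
subset, it is a subcomplex of a triangulation \cite{Loj}, and hence a deformation
retract of an open neighborhood $W\subset X$. Thus $W$ is simply connected. Since
$\rho$ is proper, we may choose $s\in S^\circ$ so close to $s_0$ that
$\rho^{-1}(s)\subset W$.

Take $\sigma(s)$ as base point. By the homotopy sequence of the bundle,
$\pi_1(X^\circ)$ is generated by loops in $\rho^{-1}(s)$ and loops in
$\sigma(S^\circ)$. The former contract in $W$, and the latter in
$\sigma(S)\cong S$. So $\pi_1(X^\circ)\to\pi_1(X)$ is trivial. It is also
surjective, since $X-X^\circ$ is a proper analytic subset of the connected
manifold $X$. Hence $X$ is simply connected.

\subsection{Evaluation of the Massey product}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to choose the divisors. Pick lines $L_0,L_\infty\subset S$ in the fibres
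over $0,\infty$, and lines $M_p,M_q\subset S'$ in the fibres over $p=\mu$,
$q=\mu^{-1}$. By Lemma~\ref{lem:S}, the hypotheses of Theorem~\ref{thm:fp} hold,
and we obtain
\[
\int_{D_1}\langle D_2,D_3,D_4\rangle_{ABC}
=\frac4\pi\log|\mu^2|=\frac4\pi\log|1-\lambda(\tau)|
=\frac4\pi\log|\lambda(\tau^{-1})| .
\]
Since $\lambda$ is an open map, the set where $|1-\lambda(\tau)|\neq1$ is open and
dense in $\HH$. On this set the Massey product is nonzero, which rules out strong
formality.
\end{proof}

\begin{rem}\label{rem:orbifold}
Although it is not needed above, Theorem~\ref{thm:fp} also evaluates the product
on the manifolds of \cite{MMS}. Write $C_\tau=\C/(\Z+\Z\tau)$. Those manifolds
are the crepant resolutions of $(C_{2\tau}\times C_i\times C_i)/G$, where $G$ is
generated by
\[
\iota(u,z_1,z_2)=(u+\tau,-z_1,-z_2),\qquad \kappa(u,z_1,z_2)=(-u,z_1,-z_2).
\]
Following \cite[\S3.3]{DW}, let $S$ and $S'$ be the minimal resolutions of the
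quotients by $G$ of the $(u,z_2)$-torus and the $(u,z_1)$-torus. Both map to
$C_{2\tau}/G\cong\CP^1$, on which we use the coordinate
$t(u)=1/(\wp(u)-\wp(\frac12))$, with $\wp$ the Weierstra\ss{} function of $C_\tau$.

The points of $C_{2\tau}$ with nontrivial stabilizer form the orbits of
$0,\frac12$, fixed by $\kappa$, and of $\frac\tau2,\frac{1+\tau}2$, fixed by
$\iota\kappa$. Now $\kappa$ does not move $z_1$, and $\iota\kappa$ does not move
$z_2$. So over a small disc in $\CP^1$, one of the two surfaces is a trivial
$C_i$-bundle, and the $3$-fold is the product of the other surface with $C_i$.
This identifies the $3$-fold with $S\times_{\CP^1}S'$. The four exceptional
divisors used in \cite[\S3.6]{MMS} become the pullbacks of $(-2)$-curves over
$0$, $\infty$, $p=t(\frac\tau2)$ and $q=t(\frac{1+\tau}2)$, and
\[
\frac pq=\frac{\wp(\frac{1+\tau}2)-\wp(\frac12)}{\wp(\frac\tau2)-\wp(\frac12)}
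=1-\lambda(\tau).
\]
We recover the value found in \cite{MMS}, with the same sign and constant.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ahl}
\textsc{Ahlfors, L.~V.} \emph{Complex Analysis}, 3rd ed. McGraw-Hill, 1979.

\bibitem{AT}
\textsc{Angella, D., and Tomassini, A.} On Bott-Chern cohomology and formality.
\emph{J. Geom. Phys. 93} (2015), 52--61.

\bibitem{Con}
\textsc{Contr\`o, A.~P.} Multicomplexes in action: strong formality of compact
hyperk\"ahler manifolds. arXiv:2610.40639 (2026).

\bibitem{DGMS}
\textsc{Deligne, P., Griffiths, P., Morgan, J., and Sullivan, D.} Real homotopy
theory of K\"ahler manifolds. \emph{Invent. Math. 29} (1975), 245--274.

\bibitem{Dem}
\textsc{Demailly, J.-P.} \emph{Complex Analytic and Differential Geometry}.
Online book, Universit\'e de Grenoble, 2012.

\bibitem{DW}
\textsc{Donagi, R., and Wendland, K.} On orbifolds and free fermion constructions.
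\emph{J. Geom. Phys. 59} (2009), 942--968. arXiv:0809.0330.

\bibitem{Loj}
\textsc{{\L}ojasiewicz, S.} Triangulation of semi-analytic sets.
\emph{Ann. Scuola Norm. Sup. Pisa (3) 18} (1964), 449--474.

\bibitem{MMS}
\textsc{Mart\'in-Merch\'an, L., and Stelzig, J.} Holomorphic linking numbers, ABC
Massey products, and Calabi-Yau 3-folds. arXiv:2512.02187 (2025).

\bibitem{MS}
\textsc{Milivojevi\'c, A., and Stelzig, J.} Bigraded notions of formality and
Aeppli-Bott-Chern-Massey products. \emph{Comm. Anal. Geom. 32} (2024), 2901--2933.

\bibitem{PSZ}
\textsc{Placini, G., Stelzig, J., and Zoller, L.} Nontrivial Massey products on
compact K\"ahler manifolds. arXiv:2404.09867 (2024).

\bibitem{Sch}
\textsc{Schoen, C.} On fiber products of rational elliptic surfaces with section.
\emph{Math. Z. 197} (1988), 177--199.

\end{thebibliography}

\end{document}
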